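# C\*-irreducibility beyond commensurated subgroups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li and Scarparo characterized C\*-irreducibility of commensurated subgroups. We extend their characterization to transfinite chains of commensurated subgroups, and we characterize C\*-irreducibility for all subgroups of finitely generated linear groups. For arbitrary subgroups, we prove that the relative Dixmier property is equivalent to relative Powers averaging. Finally, two finitely generated examples give negative answers to a question of Rørdam and to two questions of Li and Scarparo.

## 1. Introduction

Let $H\le G$ be discrete groups and let $\tau$ be the canonical trace on $C_r^*(G)$. Let $\mathcal P(H)$ be the set of finitely supported probability measures on $H$. For $a\in C_r^*(G)$, $h\in H$ and $\mu\in\mathcal P(H)$, put
$$h\cdot a=\lambda_ha\lambda_h^*,\qquad T_\mu(a)=\sum_h\mu(h)\,h\cdot a .$$
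We say that $G$ is *icc relative to $H$* if every $g\ne e$ has infinite $H$-conjugacy class. An *amenable $H$-URS* is a minimal nonempty closed $H$-invariant subset of $\mathrm{Sub}(G)$ that consists of amenable subgroups. Consider the following conditions.

- **(Irr)** The inclusion is *C\*-irreducible*: every C\*-algebra between $C_r^*(H)$ and $C_r^*(G)$ is simple.
- **(Dix)** The *relative Dixmier property* holds: for each $a\in C_r^*(G)$, the closed convex hull of $\{u^*au: u\in C_r^*(H)\text{ unitary}\}$ contains a scalar, necessarily $\tau(a)$.
- **(Av)** $H$ is *plump* in $G$: for each finite $F\subset G\setminus\{e\}$ and $\varepsilon>0$, some $\mu\in\mathcal P(H)$ satisfies $\|T_\mu(\lambda_f)\|<\varepsilon$ for all $f\in F$.
- **(Bd)** There is a $G$-boundary $X$ such that, for each $\nu\in\mathrm{Prob}(X)$, the closure of $H\nu$ contains some $\delta_x$ where $x$ has trivial $G$-stabilizer.
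- **(URS)** The only amenable $H$-URS is $\{\{e\}\}$.
- **(Nor)** No nontrivial amenable subgroup of $G$ is normalized by a finite-index subgroup of $H$.
- **(icc)** $H$ is C\*-simple and $G$ is icc relative to $H$.

### Previous results

Rørdam [R, Theorem 5.3] proved that
$$\text{(Bd)}\Rightarrow\text{(Av)}\Rightarrow\text{(Dix)}\Rightarrow\text{(Irr)}.\tag{1}$$
For normal $H$, these four conditions are equivalent to (URS) and (icc), by work of Amrutam [A], Ursu [U] and Bédos–Omland [BO]. Li and Scarparo [LS, Theorem 3.5] extended this to commensurated $H$, with $X=\partial_FH$ in (Bd). Amrutam and Liu [AL] extended their boundary construction to the setting of crossed products, again for commensurated subgroups.

For arbitrary $H$, Bray and Séguin [BS] showed that (Irr) holds if and only if every $H$-equivariant unital completely positive map $C_r^*(G)\to C(\partial_FH)$ is faithful. Selfless inclusions give further sufficient conditions; see for example [S1, S2].

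Rørdam asked whether (Irr) implies (Bd). Li and Scarparo asked whether (URS) implies (Bd), and whether (URS) is equivalent to (Irr). All three questions are recorded in [LS, Remark 3.6].

### New results

Call $H$ *ascendantly commensurated* in $G$ if there is a well-ordered chain $(G_\alpha)_{\alpha\le\gamma}$ with $G_0=H$ and $G_\gamma=G$, in which each $G_\alpha$ is commensurated in $G_{\alpha+1}$ and unions are taken at limit ordinals. This class contains all commensurated subgroups. It also contains all subnormal subgroups, which need not be commensurated.

**Theorem A.** *If $H$ is ascendantly commensurated in $G$, then (Irr), (Dix), (Av), (URS) and (icc) are equivalent. If $G$ is countable, they are also equivalent to (Bd).*

The next theorem has no commensuration hypothesis, and $H$ need not be Zariski dense in $G$.

**Theorem B.** *Let $H\le G\le \mathrm{GL}_n(k)$, where $k$ is any field. Suppose that $H\cap \mathrm{GL}_n(R)$ is Zariski dense in $H$ for some finitely generated subring $R\subset k$. (This is automatic if $H$ or $G$ is finitely generated.) Then (Irr), (Dix), (Av), (URS) and (Nor) are equivalent.*

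**Theorem C.** *For every inclusion $H\le G$, (Dix) is equivalent to (Av), and (Irr) implies (Nor).*

The last theorem shows that the equivalences in Theorems A and B fail for general inclusions.

**Theorem D.** *There are finitely generated torsion-free groups $G$, with finitely generated free subgroups $H$, of each of the following kinds.*

1. *(Irr) and (URS) hold, but (Dix), (Av) and (Bd) fail.*
2. *(URS) holds, but (Irr) fails.*

Thus all three questions above have negative answers. We do not decide whether (Irr) always implies (URS), or whether (Av) always implies (Bd).

### Standard facts

C\*-simplicity of $H$ is equivalent to each of the following:

- $H$ acts freely on $\partial_FH$ [KK, BKKO];
- $H$ is plump in itself [H, K];
- $H\le H$ satisfies (URS) [K].

We also use B. H. Neumann's lemma: if a group is covered by finitely many cosets of subgroups, then one of these subgroups has finite index.

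For a state $\varphi$ we write $\varphi(g)=\varphi(\lambda_g)$. If $K\le G$ is amenable, then its indicator function $1_K$ is a state on $C_r^*(G)$.

## 2. Arbitrary inclusions

In this section, $A=C_r^*(G)$ and $B=C_r^*(H)$. The first lemma is known [BS]; we include the proof.

**Lemma 2.1.** *The following are equivalent:*

- *(a) (Irr) holds;*
- *(b) the only $H$-invariant left ideals of $A$ are $0$ and $A$;*
- *(c) if $a\in A_+$ and some state vanishes on $H\cdot a$, then $a=0$.*

*Proof.* (a)⇒(b). Let $J$ be a nonzero proper invariant left ideal. Its closure is still proper, so we may assume that $J$ is closed. Then $JB\subset J$. Hence $J\cap J^*$ is a nonzero proper ideal of the C\*-algebra generated by $B$ and $J\cap J^*$.

(b)⇒(c). If $\varphi$ vanishes on $H\cdot a$, then $\{x:\varphi(h\cdot(x^*x))=0\text{ for all }h\in H\}$ is a proper invariant left ideal containing $a^{1/2}$.

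(c)⇒(a). Given a proper ideal of an intermediate algebra, take a state vanishing on it and extend this state to $A$. The ideal is $H$-invariant, so it is zero by (c). ∎

Next we refine the duality argument of Haagerup and Kennedy by keeping track of pointwise positivity and of the optimal constant.

**Lemma 2.2.** *Suppose that (Av) fails. Then there is a finite symmetric set $F\subset G\setminus\{e\}$ such that, for $y=\sum_{f\in F}\lambda_f$,*
$$\beta:=\inf_{\mu\in\mathcal P(H)}\|T_\mu(y)\|>0 .$$
*Moreover, there is a state $\varphi$ on $A$ with*
$$\varphi(g)\ge0\quad(g\in G),\qquad \sum_{f\in F}\varphi(hfh^{-1})\ge\beta\quad(h\in H).\tag{2}$$
*If $H$ is plump in an intermediate group $L$, then $\varphi$ can be chosen to vanish on $L\setminus\{e\}$.*

*Proof.* The norm is monotone on elements with nonnegative coefficients. So any symmetric $F$ witnessing the failure of (Av) gives $\beta>0$.

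Let $\mathcal S$ be the compact convex set of states that are nonnegative on $G$. The self-adjoint operator $T_\mu(y)$ has nonnegative matrix entries, so its norm is the supremum of its quadratic form over nonnegative unit vectors in $\ell^2(G)$. Hence $\|T_\mu(y)\|=\max_{\varphi\in\mathcal S}\varphi(T_\mu(y))$, and the minimax theorem gives (2).

For the last assertion, choose a net $(\mu_i)$ with $T_{\mu_i}(\lambda_l)\to0$ for all $l\in L\setminus\{e\}$. Replace $\varphi$ by a cluster point of $\varphi\circ T_{\mu_i}$. ∎

**Proof of Theorem C.** *(Dix)⇒(Av).* Assume that (Dix) holds and (Av) fails. By (1), $H$ is C\*-simple, hence plump in itself. Apply Lemma 2.2 with $L=H$, and choose $a=T_\mu(y)$ with $\|a\|\le 3\beta/2$.

In the GNS representation $(\pi,\xi)$ of $\varphi$, the vectors $\xi_h=\pi(h)\xi$, $h\in H$, are orthonormal. By (2), the entries $\langle\pi(a)\xi_h,\xi_{h'}\rangle$ are nonnegative, and the diagonal entries are at least $\beta$. For a unit vector $\eta=\sum c_h\xi_h$, put $|\eta|=\sum|c_h|\xi_h$. Since $\mathrm{Re}(c_h\bar c_{h'})+|c_hc_{h'}|\ge0$, we get
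$$\langle\pi(a)\eta,\eta\rangle+\langle\pi(a)|\eta|,|\eta|\rangle\ge2\beta .$$
Therefore $\langle\pi(a)\eta,\eta\rangle\ge2\beta-\|a\|\ge\beta/2$.

Taking $\eta=\pi(u)\xi$ gives $\varphi(u^*au)\ge\beta/2$ for every unitary $u\in B$. Since $\tau(a)=0$, this contradicts (Dix).

*(Irr)⇒(Nor).* First, $B'\cap A=\mathbb C$. Otherwise it contains a nonzero noninvertible positive element $a$, and the left ideal $Aa$ contradicts Lemma 2.1. Hence $G$ is icc relative to $H$. It follows that, for each finite-index normal subgroup $H_0$ of $H$, only the scalars in $A$ commute with $H_0$.

We show that $H_0\le G$ satisfies (Irr), following the proof of Clifford's theorem. Let $J$ be a maximal proper $H_0$-invariant left ideal. It has finitely many $H$-translates $J_1,\dots,J_m$, and their intersection is zero by Lemma 2.1. So $A$ embeds in $\bigoplus_i A/J_i$, a finite direct sum of algebraically simple $A$–$\mathbb C[H_0]$-bimodules.

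Thus $A$ is a semisimple bimodule, and $J$ is the range of an idempotent bimodule endomorphism. This endomorphism is right multiplication by an idempotent that commutes with $H_0$, hence by $0$ or $1$. So $J=0$, and Lemma 2.1 gives (Irr) for $H_0\le G$.

If $H_0$ normalizes an amenable subgroup $K$, then $K$ is an amenable normal subgroup of the C\*-simple group $KH_0$. Hence $K=\{e\}$. ∎

We record one more observation.

$(\ast)$ *Under (Av), no amenable $K\le G$ has all its $H$-conjugates meeting a fixed finite set $F\subset G\setminus\{e\}$.*

Indeed, such a $K$ would satisfy $1_K(T_\mu(\sum_{f\in F}\lambda_f))\ge1$ for all $\mu$.

By compactness, the members of a nontrivial $H$-URS all meet one such finite set. So (Av) implies (URS). A finite orbit is a URS, so (URS) implies (Nor). Applying (Nor) to cyclic subgroups shows that $G$ is icc relative to $H$. Finally, both (Irr) and (URS) imply that $H$ is C\*-simple. Together with (1) and Theorem C, this gives:

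**Corollary 2.3.** *(Av) implies (Dix), (Irr) and (URS). Each of these three implies both (Nor) and (icc).*

## 3. Chains of commensurated subgroups

**Proposition 3.1.** *Let $H\le L\le G$. Suppose that $H$ is plump in $L$, that $L$ is commensurated in $G$, and that $G$ is icc relative to $H$. Then $H$ is plump in $G$.*

*Proof.* Otherwise take $F,\beta,\varphi$ from Lemma 2.2, with $\varphi$ vanishing on $L\setminus\{e\}$. For fixed $g\in G$, the GNS vectors $\pi(gl)\xi$, $l\in L$, are orthonormal. Bessel's inequality gives $\sum_{l\in L}\varphi(gl)^2\le1$.

The set $LFL$ is a finite union of cosets $gL$. Hence $E=\{s\in LFL:\varphi(s)\ge\beta/|F|\}$ is finite. By (2), for each $h\in H$ there is $f\in F$ with $hfh^{-1}\in E$. So finitely many cosets of the centralizers $C_H(f)$, $f\in F$, cover $H$. By Neumann's lemma one of these centralizers has finite index, a contradiction. ∎

**Proof of Theorem A, except for (Bd).** By Corollary 2.3 it suffices to show that (icc) implies (Av). Under (icc), $H$ is plump in $G_0=H$. Plumpness of $H$ passes from $G_\alpha$ to $G_{\alpha+1}$ by Proposition 3.1. It passes to limit stages because it involves only finite sets. ∎

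**Corollary 3.2.** *Let $H$ be C\*-simple and let $(G_\alpha)$ be a chain as above. Then $H\le G$ is C\*-irreducible if and only if each $G_{\alpha+1}$ is icc relative to $G_\alpha$. In particular, any composition of C\*-irreducible commensurated inclusions is C\*-irreducible.*

*Proof.* Necessity is clear. For sufficiency we show by induction that each $G_\alpha$ is icc relative to $H$. Only successor stages need an argument.

Let $\Delta_\delta$ be the subgroup of elements of $G$ with finite $G_\delta$-conjugacy class. It is normalized by $G_{\delta+1}$, because $G_{\delta+1}$ commensurates $G_\delta$. Assume that $\Delta_0\cap G_\alpha=\{e\}$. Let $g\in\Delta_0\cap G_{\alpha+1}$ and put $G'=G_\alpha\cap g^{-1}G_\alpha g$, which has finite index in $G_\alpha$.

Suppose that $\delta<\alpha$ and $g\in\Delta_\delta$. For $x\in G'\cap G_{\delta+1}$ we have
$$x^{-1}gxg^{-1}\in\Delta_\delta\cap G_\alpha=\{e\}.$$
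So $g$ centralizes $G'\cap G_{\delta+1}$, and in particular $g\in\Delta_{\delta+1}$. The property of centralizing $G'\cap G_\delta$ passes to limit ordinals. By induction $g\in\Delta_\alpha$, and hence $g=e$. ∎

## 4. Constructing the boundary

All groups in this section are countable. We use the following combinatorial condition.

- **(Sep)** For each finite $F\subset G\setminus\{e\}$ and $\varepsilon>0$, there are $C\subset G$ and $\mu\in\mathcal P(H)$ such that $FC\cap C=\emptyset$ and $\mu\{h:ha\in C\}\ge1-\varepsilon$ for all $a\in G$.

Recall that a strongly proximal flow has a unique minimal subset, and that finite products of strongly proximal flows are strongly proximal. Strong proximality and the property of being a boundary both pass to finite-index subgroups [G, Lemmas II.3.1 and II.3.2].

**Lemma 4.1.** *Let $X$ be a strongly proximal $H$-flow, and let $O$ be an open set that meets its minimal subset. For each $\varepsilon>0$ there is $\mu\in\mathcal P(H)$ with $\mu\{h:hx\in O\}\ge1-\varepsilon$ for all $x\in X$.*

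*Proof.* Choose $x_0\in O$ in the minimal subset, and a continuous $f:X\to[0,1]$ with $f(x_0)=0$ and $f=1$ off $O$. For every $\nu\in\mathrm{Prob}(X)$ we have $\delta_{x_0}\in\overline{H\nu}$, so $\inf_h\nu(f\circ h)=0$. By the minimax theorem, $\inf_\mu\|\sum_h\mu(h)f\circ h\|_\infty=0$. ∎

**Proposition 4.2.** *(Bd) and (Sep) are equivalent. Moreover, if finitely many subgroups of $G$ satisfy (Sep), then there are a $G$-boundary $X$ and a point $u\in X$ with trivial stabilizer such that $\delta_u\in\overline{H\nu}$ for each of these subgroups $H$ and each $\nu\in\mathrm{Prob}(X)$.*

*Proof.* Under (Bd), $H$ acts strongly proximally, and its minimal subset contains a point $u$ with trivial $G$-stabilizer. Choose an open $O\ni u$ with $FO\cap O=\emptyset$. Lemma 4.1 then gives (Sep) with $C=\{a:au\in O\}$.

It remains to prove the second assertion. Let $G$ act on $[0,1]^G$ by $(gx)(b)=x(bg)$, and write $\|x\|_E=\max_{b\in E}|x(b)|$. Choose finite sets $E_1\subset E_2\subset\cdots$ exhausting $G$. Let $H_1,H_2,\dots$ list each given subgroup infinitely often.

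We construct $u_n\in[0,1]^G$, $\mu_n\in\mathcal P(H_n)$ and $\varepsilon_n>0$ such that, with
$$p_n(x)=\sup_{a\in G}\sum_h\mu_n(h)\,\|hax-u_n\|_{E_n},$$
the set $O_n=\{x:p_i(x)<\varepsilon_i\text{ for all }i\le n\}$ is nonempty. Each $O_n$ is $G$-invariant and open in the supremum norm. Put $O_0=[0,1]^G$.

*Choice of $u_n$ and $\varepsilon_n$.* Translate and slightly perturb a point of $O_{n-1}$ to obtain $u_n\in O_{n-1}$ that is injective on $E_n$ and, if $n>1$, satisfies $\|u_n-u_{n-1}\|_{E_{n-1}}<\varepsilon_{n-1}$. Choose $\varepsilon_n$ so that the values of $u_n$ on $E_n$ are $5\varepsilon_n$-separated and, if $n>1$, $\varepsilon_n\le\varepsilon_{n-1}/2$.

*Choice of $\mu_n$.* Take $\delta>0$ with $p_i(u_n)+\delta<\varepsilon_i$ for $i<n$. Take a finite symmetric set $\Sigma\ni e$ containing $E_i\,\mathrm{supp}\,\mu_i$ for $i<n$. Define
$$\theta(b)=\max\bigl(0,\ 1-\delta\inf\{j\ge0:b\in\Sigma^jE_n\}\bigr).$$
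Then $\theta$ is finitely supported, equals $1$ on $E_n$, and satisfies $|\theta(sb)-\theta(b)|\le\delta$ for $s\in\Sigma$.

Put $\Theta=\Sigma^2\,\mathrm{supp}\,\theta$. Apply (Sep) for $H_n$ to $\Theta^{-1}\Theta\setminus\{e\}$ and $\varepsilon_n/2$, obtaining $C$ and $\mu_n$. The sets $\Theta c$, $c\in C$, are disjoint. Define
$$x(bc)=\theta(b)u_n(b)+(1-\theta(b))u_n(bc)\qquad(b\in\Theta,\ c\in C),$$
and let $x=u_n$ elsewhere. For $c\in C$ we have $cx=u_n$ on $E_n$. Hence $p_n(x)\le\varepsilon_n/2$.

Now let $a\in G$. If $\Sigma a$ misses $(\mathrm{supp}\,\theta)C$, then $ax=au_n$ on $\Sigma$. Otherwise $a=bc$ with $b\in\Sigma\,\mathrm{supp}\,\theta$ and $c\in C$, and
$$\bigl\|ax-\theta(b)\,bu_n-(1-\theta(b))\,au_n\bigr\|_\Sigma\le\delta .$$
By convexity, $p_i(x)\le p_i(u_n)+\delta<\varepsilon_i$ for $i<n$. So $x\in O_n$.

*The limit.* The $u_n$ converge pointwise to some $u$ with $\|u-u_n\|_{E_n}\le2\varepsilon_n$. Thus $u$ is injective, so its stabilizer is trivial. The $p_n$ are lower semicontinuous in the product topology, so $\{x:p_n(x)\le\varepsilon_n\text{ for all }n\}$ is compact, invariant and nonempty. Let $X$ be a $G$-minimal subset of it.

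For $\nu\in\mathrm{Prob}(X)$, there is $h_n\in\mathrm{supp}\,\mu_n$ with $\int\|h_nx-u\|_{E_n}\,d\nu(x)\le3\varepsilon_n$. Hence $h_n\nu\to\delta_u$. In particular $u\in X$, and $X$ is a $G$-boundary. ∎

By Proposition 4.2 and the facts recalled above, (Sep) passes to finite-index subgroups of $H$. By intersecting $C$ with an intermediate group $L$, it also passes from $H\le G$ to $H\le L$.

**Proposition 4.3.** *Let $H\le L\le G$. Suppose that $H\le L$ satisfies (Sep), that $L$ is commensurated in $G$, and that $G$ is icc relative to $H$. Then $H\le G$ satisfies (Sep).*

*Proof.* Fix a finite set $F\subset G\setminus\{e\}$. Put $F'=F\cup\{e\}$ and $H_0=H\cap\bigcap_{g\in F}g^{-1}Lg$, which has finite index in $H$. We first argue under the extra assumption
$$gH_0g^{-1}\le L\ \text{ satisfies (Sep) for every } g\in F'.\tag{3}$$

Apply Proposition 4.2 to these subgroups of $L$, obtaining $X$ and $u$. Let $H_0$ act on $X^{F'}$ by $(hz)_g=ghg^{-1}z_g$. This action is strongly proximal, and its minimal subset contains a point $z$ with $z_e=u$.

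If $(hz)_g=(hz)_e$, then $z_g=gh^{-1}g^{-1}h\,u$. Since $u$ has trivial $L$-stabilizer, for fixed $g$ all such $h$ lie in one coset of $C_{H_0}(g)$. By Neumann's lemma, some $w\in H_0z$ has $w_g\ne w_e$ for all $g\in F$.

Choose an open $U\ni w_e$ whose closure contains no $w_g$, $g\in F$. Put
$$O=\{x\in X^{F'}:x_e\in U,\ x_g\notin\overline U\text{ for all }g\in F\}.$$
Choose any $L$-equivariant map $p:G\to X$, where $L$ acts on $G$ by left multiplication. The map $a\mapsto(p(ga))_{g\in F'}$ is $H_0$-equivariant. The preimage $C$ of $O$ under this map satisfies $FC\cap C=\emptyset$, and Lemma 4.1 supplies the required $\mu$.

We remove assumption (3) in three steps.

1. If $L$ is normal, then (3) follows by conjugation. So the proposition holds for normal $L$.
2. If $[G:L]<\infty$, apply step 1 to $H\cap L'\le L'\le G$, where $L'$ is the normal core of $L$. So the proposition holds for $L$ of finite index.
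3. In general, apply step 2 to $H_0\le L\cap g^{-1}Lg\le g^{-1}Lg$ and conjugate by $g$. This gives (3). ∎

**End of the proof of Theorem A.** Assume (icc). Then $H$ acts freely on $\partial_FH$, so $H\le H$ satisfies (Sep). The condition passes to successor stages by Proposition 4.3.

At a limit stage, a finite set $F$ lies in some earlier group $G_\alpha$. If $C$ and $\mu$ work in $G_\alpha$, then $\bigcup_t Ct$ and $\mu$ work in the larger group, where $t$ runs over representatives of the cosets $G_\alpha t$. So $H\le G$ satisfies (Sep), and hence (Bd). The converse is contained in (1). ∎

## 5. Linear groups

We use the following result of Breuillard and Gelander [BG, Lemma 2.1]: *if $R$ is a finitely generated integral domain and $I\subset R$ is infinite, then $R$ embeds in a local field in which $I$ is unbounded.*

We also use the following construction, here and in Section 6. Let $\Gamma$ act on a compact metrizable space $X$. A state on $C_r^*(\Gamma)$ extends to a state on $C(X)\rtimes_r\Gamma$. The GNS representation $(\pi,\xi)$ of the extension carries a spectral measure $P$ on $X$ with $\pi(g)P(Y)\pi(g)^*=P(gY)$. Put $\nu=\langle P(\cdot)\xi,\xi\rangle$. Then
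$$\langle\pi(g)P(Y)\xi,P(Y')\xi\rangle=0\quad\text{if }\ \nu(gY\cap Y')=0\ \text{ or }\ \nu(Y\cap g^{-1}Y')=0.\tag{4}$$

The next lemma adapts Furstenberg's argument about measures on projective space.

**Lemma 5.1.** *Let $R$ be a finitely generated integral domain, let $d\ge2$, and let $\rho:\Gamma\to \mathrm{GL}_d(R)$ be a homomorphism. Let $u_1,u_2,\ldots\in\Gamma$ be such that any $d^2$ terms of the sequence $(\rho(u_j))$ are linearly independent. Then $\liminf_j|\varphi(u_j)|=0$ for every state $\varphi$ on $C_r^*(\Gamma)$.*

*Proof.* The operators of conjugation by $\rho(u_j)$ on $M_d(R)$ are pairwise distinct, so their entries form an infinite set. Embed $R$ in a local field $\mathbb K$ in which this set is unbounded. After passing to a subsequence, suitable scalar multiples of $\rho(u_j)$ converge to a nonzero singular matrix $T$. Linear independence persists over $\mathbb K$, since it is expressed by a determinant.

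Apply the construction above to $X=\mathbb P(\mathbb K^d)$. Modulo $\nu$-null sets, $X$ has a countable Borel partition into sets $Y_i\subset\mathbb P(W_i)$, with $W_i$ nonzero subspaces, such that
$$\nu(Y_i\cap\mathbb P(W))=0\quad\text{for every subspace }W\not\supset W_i .$$
To obtain it, remove the atoms, then the lines of positive remaining measure, and so on. At each stage, distinct subspaces meet in sets of remaining measure zero, so only countably many occur.

We have an orthogonal decomposition $\xi=\sum_i P(Y_i)\xi$. It therefore suffices to show that, for fixed $i$ and $l$,
$$c_j:=\langle\pi(u_j)P(Y_i)\xi,P(Y_l)\xi\rangle\longrightarrow0 .$$
By (4), $c_j=0$ unless $\rho(u_j)W_i=W_l$. If $W_l$ is proper, the matrices mapping $W_i$ into $W_l$ form a proper linear subspace. So $c_j=0$ for all but finitely many $j$.

The remaining case is $W_i=W_l=\mathbb K^d$. Approximate $Y_i$ and $Y_l$ in measure by compact sets $Z\subset Y_i\setminus\mathbb P(\ker T)$ and $Z'\subset Y_l\setminus\mathbb P(\operatorname{im}T)$. The projective maps $\rho(u_j)$ converge to $T$ uniformly on $Z$. So $u_jZ\cap Z'=\emptyset$ for large $j$, and (4) gives $c_j\to0$. ∎

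**Proof of Theorem B.** By Corollary 2.3 it suffices to show that (Nor) implies (Av). Assume that (Nor) holds and (Av) fails, and take $F,\beta,\varphi$ from Lemma 2.2.

We may assume that $k$ is algebraically closed and that $F\subset\Gamma:=G\cap \mathrm{GL}_n(R)$. Topological terms in this proof refer to the Zariski topology. Let $\mathbf H$ be the identity component of $\overline H$, and let $H_0=H\cap\mathbf H$. Then $H_0$ has finite index in $H$, and $H_0\cap\Gamma$ is dense in $\mathbf H$.

Call an irreducible closed set $V\subset \mathrm{GL}_n(k)$ *heavy* if, for some $\varepsilon>0$, the set
$$V_\varepsilon=\{g\in V\cap\Gamma:\varphi(g)\ge\varepsilon\}$$
is dense in $V$. By (2) and irreducibility of $\mathbf H$, there is $f\in F$ such that $\{h\in H_0\cap\Gamma:\varphi(hfh^{-1})\ge\beta/|F|\}$ is dense in $\mathbf H$. So the closure $V^{(0)}$ of the $\mathbf H$-conjugacy class of $f$ is heavy.

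*Claim: if $V$ is heavy, then so is $V'=\overline{V^{-1}V}$.* Suppose that $V_\varepsilon$ is dense in $V$, but that the closure $W$ of $V'_{\varepsilon^2/2}$ is a proper subset of $V'$. For $i\ne j$, the condition $s_i^{-1}s_j\notin W$ defines a nonempty open subset of the irreducible variety $V\times\dots\times V$ ($m$ factors). So there are $s_1,\dots,s_m\in V_\varepsilon$ satisfying all these conditions. In the GNS representation of $\varphi$,
$$m^2\varepsilon^2\le\Bigl\|\sum_i\pi(s_i)\xi\Bigr\|^2\le m+m^2\varepsilon^2/2 .$$
This is false for large $m$, which proves the claim.

Put $V^{(j+1)}=(V^{(j)})'$. For $j\ge1$ these sets contain $e$ and increase. By dimension they stabilize, at a heavy connected algebraic group $\mathbf M$ that is normalized by $\mathbf H$.

The group $\mathbf M\cap G$ is normalized by $H_0$ and contains $f^{-1}hfh^{-1}$ for all $h\in H_0$. By (Nor), $H_0$ does not centralize $f$, so this group is nontrivial. By (Nor) again, it is nonamenable. So $\mathbf M$ is not triangularizable, and the $\mathbf M$-module $k^n$ has a composition factor $\rho:\mathbf M\to \mathrm{GL}_d(k)$ with $d\ge2$.

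Adjoining to $R$ the entries of a change-of-basis matrix and of its inverse gives a finitely generated ring over which $\rho(\mathbf M\cap\Gamma)$ is defined. By Burnside's theorem, $\rho(\mathbf M)$ spans $M_d(k)$. Hence preimages of proper linear subspaces are proper closed subsets of $\mathbf M$.

Fix $\varepsilon$ such that $\mathbf M_\varepsilon$ is dense. Since $\mathbf M$ is irreducible, we can choose $u_j\in\mathbf M_\varepsilon$ inductively so that any $d^2$ of the $\rho(u_j)$ are linearly independent. As $\varphi(u_j)\ge\varepsilon$ for all $j$, this contradicts Lemma 5.1 applied to $\mathbf M\cap\Gamma$. ∎

## 6. The counterexamples

The first example is modelled on the Erdős–Hajnal shift graph, which has infinite chromatic number but bounded fractional chromatic number. The same kind of gap underlies Kříž's separation of topological and measurable recurrence. The second example is a wreath power of the first, in the sense of P. Hall.

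Let $Q$ be the set of dyadic rationals in $(0,1)$. Let $S=\mathrm{Aut}(Q,<)$, with the topology of pointwise convergence on the discrete set $Q$. By Pestov's theorem [P], $S$ is *extremely amenable*: every continuous action on a nonempty compact space has a fixed point. Hence $S^{\mathbb Z}$ is extremely amenable too.

We denote Thompson's group $F$ by $\mathsf{Th}$. It is 2-generated, is not free, and acts transitively on increasing $n$-tuples in $Q$ for every $n$. In particular it is dense in $S$.

**Lemma 6.1.** *Let an extremely amenable group $\Sigma$ act by automorphisms on a discrete group $N$, with open stabilizers. Suppose that $N$ has no nontrivial $\Sigma$-invariant amenable subgroup. Let a C\*-simple group $H$ act on $N$, with image in $\mathrm{Aut}(N)$ containing the image of a dense subgroup of $\Sigma$. Then $H\le N\rtimes H$ satisfies (URS).*

*Proof.* Let $\mathcal U$ be an amenable $H$-URS. Its image under the continuous map $K\mapsto K\cap N$ is $H$-minimal. Since $\Sigma$ acts continuously on $\mathrm{Sub}(N)$, this image is $\Sigma$-invariant. So it contains a $\Sigma$-fixed point, which must be $\{e\}$. By minimality, $K\cap N=\{e\}$ for every $K\in\mathcal U$.

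If $\mathcal U$ is nontrivial, its members therefore all meet one finite set disjoint from $N$. Projecting to $H$ contradicts $(\ast)$ for the inclusion $H\le H$. ∎

### 6.1 The group $D$

For $q\in Q$, let $L_q^-$ and $L_q^+$ be the free abelian groups with bases $\{x_{qr}:r<q\}$ and $\{x_{qr}:r>q\}$. Put $W_q=L_q^-*L_q^+$ and
$$D=\langle g_{pq}:p<q\rangle\le\bigoplus_{q\in Q}W_q,\qquad g_{pq}=x_{pq}x_{qp}.$$
The group $D$ is torsion-free, and $S$ acts on it with open stabilizers by permuting indices.

For $y\in Y:=\{+,-\}^Q$, define the abelian group
$$K_y=\{d\in D:d_q\in L_q^{y(q)}\text{ for all }q\}.$$
For finite $E\subset Q$, put $D_E=\langle g_{pq}:p<q,\ p,q\in E\rangle$. We claim that
$$K_y\cap D_E=\{e\}\quad\text{if $y$ is constant on $E$.}\tag{5}$$
Indeed, in every element of $D$ the exponent sums of $x_{pq}$ and $x_{qp}$ agree. For an element of $K_y$ and $p<q$, this exponent sum can be nonzero only if $y(p)=+$ and $y(q)=-$. So an element of $K_y\cap D_E$ has all exponent sums zero. Its coordinates lie in the free abelian factors, so it is trivial.

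Let $m$ be the fair coin-tossing measure on $Y$. Then
$$\omega=\int_Y1_{K_y}\,dm(y)$$
is an $S$-invariant state on $C_r^*(D)$, and $\omega(g_{pq})=1/4$.

**Proposition 6.2.** *If $a\in C_r^*(D)_+$ and some state vanishes on the $\mathsf{Th}$-orbit of $a$, then $a=0$. In particular, $D$ has no nontrivial $S$-invariant amenable subgroup.*

*Proof.* The Bass–Serre tree of $W_q$ has a base edge whose endpoints $v_q^\pm$ have stabilizers $L_q^\pm$. Let $X_q$ be the compact space of orientations of this tree with at most one outgoing edge at each vertex. Identify a vertex with the orientation pointing towards it.

Put $X=\prod_qX_q$, and identify $Y$ with $\prod_q\{v_q^+,v_q^-\}\subset X$. The group $D\rtimes S$ acts on $X$, and $S$ acts continuously. Since $v_q^+$ and $v_q^-$ lie in different $W_q$-orbits,
$$y\in Y,\ d\in D,\ dy\in Y\quad\Longrightarrow\quad dy=y\ \text{ and }\ d\in K_y.\tag{6}$$

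The states on $C(X)\rtimes_rD$ that vanish on the orbit of $a$ form a nonempty compact set. It is $S$-invariant by density of $\mathsf{Th}$, and $S$ acts continuously on it. So it contains an $S$-invariant state $\psi$. Let $\pi,\xi,P,\nu$ be associated with $\psi$ as in Section 5. The measure $\nu$ is $S$-invariant.

We show that $\nu(Y)=1$. The non-base edges at $v_q^\pm$ are indexed by $L_q^\pm\setminus\{e\}$, and each has infinite orbit under the stabilizer of $q$ in $S$. At a given vertex, the events that different edges are outgoing are disjoint. So for non-base edges these events are null. Thus almost surely every edge adjacent to the base edge points towards it. By induction on distance, every other edge then points towards the base edge as well. Hence $\nu(Y)=1$.

For finite $E\subset Q$, let $Z_E=\{y\in Y:y\text{ is constant on }E\}$. Among any $2|E|$ points, each $y$ is constant on some $|E|$ of them. Since $S$ is transitive on subsets of size $|E|$, we get $\nu(Z_E)>0$.

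By (4) and (6), the vectors $P(Z_E)\xi$ and $P(Y\setminus Z_E)\xi$ generate orthogonal $D$-invariant subspaces. Their sum is $\xi$. So the state $\psi_E$ on $C_r^*(D)$ given by the normalization of $P(Z_E)\xi$ satisfies $\nu(Z_E)\psi_E\le\psi$. In particular, $\psi_E(a)=0$.

By (5) and (6), $dZ_E\cap Z_E=\emptyset$ for $d\in D_E\setminus\{e\}$. So $\psi_E$ agrees with $\tau$ on $D_E$. Letting $E$ increase to $Q$ gives $\tau(a)=0$, and hence $a=0$.

Finally, let $K$ be an $S$-invariant amenable subgroup and let $g\in K$. The state $1_K$ vanishes on the orbit of $(1-\lambda_g)^*(1-\lambda_g)$, so $g=e$. ∎

**Proof of Theorem D(1).** Let $H=\mathbb F_2$ act on $D$ through a surjection onto $\mathsf{Th}$, and put $G=D\rtimes H$. This group is torsion-free, and it is generated by $H$ and one element $g_{pq}$. It satisfies (URS) by Lemma 6.1 and Proposition 6.2.

Let $\mathbb E:C_r^*(G)\to C_r^*(D)$ be the canonical faithful conditional expectation. The state $\omega\circ\mathbb E$ is $H$-invariant, so $\|T_\mu(\lambda_{g_{pq}})\|\ge1/4$ for all $\mu$. Thus (Av) fails. By Theorem C and (1), (Dix) and (Bd) fail as well.

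To prove (Irr), we average over the kernel $H'$ of $H\to\mathsf{Th}$, as in [A]. It is a nontrivial normal subgroup of $\mathbb F_2$, so it is plump in $H$ by Theorem A. It also commutes with $D$. Hence there are $\mu_i\in\mathcal P(H')$ with $T_{\mu_i}(a)\to\mathbb E(a)$ for all $a\in C_r^*(G)$.

If $a\ge0$ and a state vanishes on $H\cdot a$, that state therefore vanishes on $H\cdot\mathbb E(a)$. Proposition 6.2 gives $\mathbb E(a)=0$, so $a=0$. Now Lemma 2.1 gives (Irr). ∎

### 6.2 An invariant pure state

For a group $M$, write $M\wr D=(\bigoplus_DM)\rtimes D$, and identify $M$ with the summand at $e$. Given a state $\varphi$ on $C_r^*(M)$, define
$$\varphi'(f,d)=\omega(d)\prod_{c\in D}\varphi(f(c)).\tag{7}$$

This is a state on $C_r^*(M\wr D)$ that extends $\varphi$. To see this, let $\sigma$ be the representation of $M\wr D$ on the infinite tensor product $\bigotimes_D(\mathcal H_\varphi,\xi_\varphi)$, where $D$ permutes the factors. Its restriction to $\bigoplus_DM$ is weakly contained in the regular representation. Since $K_y$ is amenable, the same holds for its restriction to $(\bigoplus_DM)\rtimes K_y$. Extend the coefficient of $\bigotimes\xi_\varphi$ by zero outside this subgroup, and integrate over $y$. The result is (7).

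Take copies $D_j$, $j\in\mathbb Z$, of $D$. Put
$$N_{i,i}=\{e\},\qquad N_{i,j+1}=N_{i,j}\wr D_j\quad(j\ge i).$$
We have inclusions $N_{i,j}\subset N_{i,j+1}$. We also have inclusions $N_{i,j}\subset N_{i-1,j}$, obtained by repeatedly applying $\,\cdot\wr D$ to $\{e\}\subset N_{i-1,i}$. The two kinds of inclusion commute.

Let $N$ be the direct limit. It is torsion-free and generated by the $D_j$. The group $S^{\mathbb Z}$ acts on $N$ with open stabilizers, the $j$-th coordinate acting on $D_j$. The shift $D_j\to D_{j+1}$ also defines an automorphism of $N$.

Starting from the trivial groups $N_{i,i}$, formula (7) defines states on all $C_r^*(N_{i,j})$. These are compatible with both kinds of inclusion. They define a state $\varphi$ on $C_r^*(N)$ that is invariant under $S^{\mathbb Z}$ and under the shift.

**Lemma 6.3.** *The state $\varphi$ is pure.*

*Proof.* Let $(\pi,\xi)$ be its GNS representation. Fix $n\in N_{i,j}$, and put $t=\varphi(n)$ and $\zeta=\pi(n)\xi-t\xi$. For $d\in D_j\setminus\{e\}$, formula (7) gives
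$$\langle\pi(d)\zeta,\zeta\rangle=\varphi(n^{-1}dn)-\bar t\varphi(dn)-t\varphi(n^{-1}d)+|t|^2\varphi(d)=0,$$
since each of the four terms equals $|t|^2\omega(d)$ up to the displayed sign. So the $D_j$-translates of $\zeta$ are pairwise orthogonal.

Choose $d_l=g_{p_lq_l}\in D_j$, $l\ge1$, with the pairs $\{p_l,q_l\}$ pairwise disjoint. Then $\omega(d_l)=1/4$, and $\omega(d_l^{-1}d_{l'})=1/16$ for $l\ne l'$. So the vectors $\pi(d_l)\xi-\xi/4$ are pairwise orthogonal too. For $b_r=\frac1r\sum_{l\le r}\pi(d_l)$, it follows that
$$b_r\xi\to\xi/4\quad\text{and}\quad b_r^*\zeta\to0\quad\text{in norm}.$$
Hence, for $T\in\pi(N)'$,
$$\tfrac14\langle T\xi,\zeta\rangle=\lim_r\langle Tb_r\xi,\zeta\rangle=\lim_r\langle T\xi,b_r^*\zeta\rangle=0 .$$
As $n$ ranges over $N$, the vectors $\zeta$ span a dense subspace of $\xi^\perp$. So $T\xi\in\mathbb C\xi$. Since $\xi$ is cyclic, $T$ is a scalar. ∎

**Proof of Theorem D(2).** Let $H=\mathbb F_3$ act on $N$ through a surjection onto $\mathsf{Th}\wr\mathbb Z\le S^{\mathbb Z}\rtimes\mathbb Z$, and put $G=N\rtimes H$. This group is torsion-free, and it is generated by $H$ and one element $g_{pq}\in D_0$.

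We show by induction on $j$ that $N_{i,j}$ has no nontrivial $S^{\mathbb Z}$-invariant amenable subgroup. Let $K\le N_{i,j}\wr D_j$ be invariant and amenable. Its image in $D_j$ is trivial by Proposition 6.2, so $K\le\bigoplus_{D_j}N_{i,j}$.

The action of $S^{\mathbb Z}$ on $N_{i,j}$ factors through the coordinates below $j$, and these coordinates act diagonally on the direct sum. So each coordinate projection of $K$ is an invariant amenable subgroup of $N_{i,j}$, and is trivial by induction. Hence $K=\{e\}$.

It follows that $N$ has no nontrivial $S^{\mathbb Z}$-invariant amenable subgroup. Since $\bigoplus_{\mathbb Z}\mathsf{Th}$ is dense in $S^{\mathbb Z}$, Lemma 6.1 gives (URS).

By Kadison's transitivity theorem, a pure state on a C\*-algebra of dimension greater than one is not faithful. So Lemma 6.3 gives a nonzero $a\in C_r^*(N)_+$ with $\varphi(a)=0$. Since $\varphi$ is $H$-invariant, any extension of $\varphi$ to a state on $C_r^*(G)$ vanishes on $H\cdot a$. By Lemma 2.1, (Irr) fails. ∎
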